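\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\check R}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\vac}{|0\rangle}
\newcommand{\cav}{\langle 0|}

\begin{document}
\begin{center}
{\LARGE Simplified tetrahedron equations:\\[4pt] General solution for six-vertex intertwiners}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{center}
{\Large Abstract}
\end{center}

The semi-tetrahedron equations of Ambjorn, Khachatryan and Sedrakyan are a local condition for the commutativity of layer transfer matrices. We solve them for regular six-vertex intertwiners and particle conserving weights, in any dimension and without a free fermionic ansatz. Every irreducible solution with a vacuum is a product of ordinary two-dimensional Lax operators and of free fermionic vertices given by one explicit formula. We find the spectrum of the fermionic models and show that they generate every finite range hopping Hamiltonian.

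\section{Introduction}

A 2d vertex model has commuting transfer matrices when its weights obey the Yang-Baxter equations (YBE). In 3d this role belongs to Zamolodchikov's tetrahedron equations \cite{Z,Bax}. Their known solutions include spin models \cite{BB}, free fermions \cite{BStr}, Bose and Fermi oscillators \cite{BS,Ser} and state integral models \cite{Yagi}. Ambjorn, Khachatryan and Sedrakyan \cite{AKS} observed that layer transfer matrices also commute if each horizontal line has its own two-particle intertwiner. They called the resulting conditions semi-tetrahedron equations (STE). Taking one fermion per link and assuming all operators to be Gaussian, they derived the constraints on the weights and gave two explicit families of solutions. Related ``cubic'' equations were proposed in \cite{KFKS}. To our knowledge it has remained open whether the STE can describe an interacting 3d model, built for instance on the XXZ intertwiner. The closest classification results concern Yangians. For one line with the rational free fermionic intertwiner, the finite dimensional irreducible solutions are labelled by a rational function \cite{Zh}. For two lines with the rational spin intertwiner, the $R$-matrix form of the isomorphism $Y(o_4)\simeq Y(sl_2)\otimes Y(sl_2)$ \cite{AMR} expresses a decoupling of the lines. In both cases the intertwiner is fixed in advance and the vertex operator tends to the identity at infinity.

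In this article the six-vertex intertwiners are unknown as well, the number of lines through a vertex is arbitrary, and the vertical link may have any number of states. Section 2 gives the equations and our assumptions. In Section 3 we show that \emph{every} particle conserving Gaussian vertex belongs to a three-parameter family of solutions. Section 4 contains the main result: these families and the Lax operators of 2d models are the only building blocks of irreducible solutions. Thus, as soon as a particle can choose between two horizontal directions, the STE force both Fermi statistics and the free fermionic form of the weights. The strategy of that section is the highest weight method of Tarasov \cite{Tar}. In the last section we diagonalize the transfer matrices and obtain from them all finite range hopping Hamiltonians, in any dimension. An irreducibility argument is deferred to the Appendix.

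\section{Transfer matrices and the STE in any dimension.}

Take a finite periodic lattice with sites $s$, and lattice vectors $e_1,\dots,e_n$, which need not be independent or distinct. The horizontal link from $s$ to $s+e_j$ is either empty or occupied. A vertex has a set $J$ of incoming horizontal legs, a set $I$ of outgoing ones, and a vertical link with quantum space $W$. Its weights form an operator
\be
L(u):\ V_J\otimes W\to V_I\otimes W,\qquad V_J=\bigotimes_{j\in J}\mathbb C^2 .
\ee
We treat two versions together. In the \emph{fermionic} version all tensor products, permutations and traces are graded by the parity of the particle number. In the \emph{spin} version they are the ordinary ones.

Let the subscripts $1,2$ refer to two layers sharing the space $W$. Each leg $j$ has an intertwiner $\cR_j(u,v)$, which acts on its copies in the two layers. The STE are
\be\label{ste}
\cR_I(u,v)\,L_1(u)L_2(v)=L_1(v)L_2(u)\,\cR_J(u,v),\qquad \cR_I=\prod_{i\in I}\cR_i .
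\ee
On the lattice $I$ and $J$ are two copies of $\{1,\dots,n\}$, and the two legs with label $j$ have the same intertwiner. For $n=2$ these are the equations of \cite{AKS}, multiplied by the permutation of the layers. We allow general $I$ and $J$ because parts of a vertex will be considered separately.

Let $\hat S$ carry the state of each outgoing leg $(s,j)$ to the incoming leg $(s+e_j,j)$. It may also multiply an occupied link by a constant, which accounts for twisted or antiperiodic boundary conditions. The transfer matrix and the partition function of $N_z$ layers are
\be\label{tau}
\tau(u)=\str\Big[\hat S\prod_s L_s(u)\Big],\qquad Z={\rm tr}\,\tau^{N_z},
\ee
where $\str$ is the (graded) trace over the horizontal links. Then
\be
\tau(u)\tau(v)=\str\Big[\hat S_1\hat S_2\prod_s L_{s,1}(u)L_{s,2}(v)\Big].
\ee
Suppose that the intertwiners are invertible and conserve the particle number. Their product over all links commutes with $\hat S_1\hat S_2$. Conjugating by this product under the trace and using (\ref{ste}), we get $\tau(u)\tau(v)=\tau(v)\tau(u)$, as in \cite{AKS}. The operator $L_s$ may depend on $s$, provided that the intertwiners do not.

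We now specify the class of solutions. All weights are holomorphic in a small ball around a point $u_0\in\mathbb C^p$, and two conditions hold.

\medskip\noindent
(A) $W=\bigoplus_{k\ge0}W_k$, where the space $W_k$ of $k$-particle states is finite dimensional and $W_0$ is spanned by one vector $\vac$. The operator $L(u)$ conserves the total number of particles. The weight of the empty vertex is nonzero, and we normalize it to $1$.

\medskip\noindent
(B) Each $\cR_j$ is a regular six-vertex matrix. Let $a_j^+$, $b_j^+$ create a particle on leg $j$ in the first and second layer. Then $\cR_j$ acts as $1$ on the empty state, as a matrix $r^j=(r^j_{kl})$ in the basis $(a_j^+\vac,\,b_j^+\vac)$, and as a number $\rho_j$ on the doubly occupied state. Regular means that
\be\label{reg}
\cR_j(u,u)=1,\qquad \partial r^j_{12}(u_0,u_0)\neq0,\qquad \partial r^j_{21}(u_0,u_0)\ne0,
\ee
where $\partial$ is the derivative in the first argument along some fixed direction.

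\medskip
Condition (A) admits any number of fermions, any spin, or a $q$-oscillator Fock space on the vertical link. Condition (B) says that the two-site Hamiltonian $\partial\cR_j$ has hopping in both directions. It holds for the XX, XXZ and XXX matrices. We assume neither the YBE nor a difference property for the $\cR_j$.

The \emph{entries} of $L(u)$ are its matrix elements $L_{\alpha\beta}(u)$ between the sets $\alpha\subset I$, $\beta\subset J$ of occupied legs. They are operators on $W$ which change the particle number by their \emph{degree} $|\beta|-|\alpha|$. A \emph{monomial} $\mathsf m$ is a product of entries with arbitrary arguments. A solution is \emph{irreducible} if the entries have no proper nonzero invariant subspace $\bigoplus_k W_k'$, $W_k'\subset W_k$. Equivalently, the vectors $\mathsf m\vac$ span $W$, and no nonzero vector is annihilated by all covectors $\cav\mathsf m$. Any solution has an \emph{irreducible part}. It acts on the span of the $\mathsf m\vac$, taken modulo the vectors annihilated by all $\cav\mathsf m$, and it has the same expectation values $\cav\mathsf m\vac$.

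\section{Free fermionic solutions of the STE.}

On one-particle states any vertex operator is a block matrix
\be\label{ell}
\ell(u)=\begin{pmatrix}K(u)&B(u)\\ C(u)&D(u)\end{pmatrix}:\ \mathbb C^J\oplus W_1\to\mathbb C^I\oplus W_1 .
\ee
Here $K_{ij}$ is the weight with which a particle passes from leg $j$ to leg $i$ while the vertical link is empty. Write $B_i$ for the rows of $B$ and $C_j$ for the columns of $C$. The one-particle sector of (\ref{ste}) consists of the equations
\begin{align}
D(u)D(v)&=D(v)D(u),\label{oa}\\
r^i\begin{pmatrix}B_i(u)D(v)\\ B_i(v)\end{pmatrix}&=\begin{pmatrix}B_i(v)D(u)\\ B_i(u)\end{pmatrix},\label{ob}\\
\big(C_j(u),\ D(u)C_j(v)\big)&=\big(C_j(v),\ D(v)C_j(u)\big)\,r^j,\label{oc}\\
r^i\begin{pmatrix}K_{ij}(u)&B_i(u)C_j(v)\\0&K_{ij}(v)\end{pmatrix}&=
\begin{pmatrix}K_{ij}(v)&B_i(v)C_j(u)\\0&K_{ij}(u)\end{pmatrix}r^j.\label{od}
\end{align}

For a matrix $a$, possibly rectangular, define the Gaussian operator $\Gamma(a)$ between fermionic Fock spaces by
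\be
\Gamma(a)\vac=\vac,\qquad \Gamma(a)\,c_j^+=\sum_i a_{ij}\,c_i^+\,\Gamma(a).
\ee
For square $a$ it equals $:\!\exp\sum(a_{ij}-\delta_{ij})c_i^+c_j\!:$. Since $\Gamma(a)\Gamma(a')=\Gamma(aa')$, the operators $L=\Gamma(\ell)$ and $\cR_j=\Gamma(r^j)$ solve the fermionic STE whenever (\ref{oa})--(\ref{od}) hold. This is the reduction used in \cite{AKS}.

Take \emph{arbitrary} constant matrices $K_0,B_0,C_0,D_0$ of matching sizes and three spectral parameters $g=(x,y,w)$. Put $z=w+xy$ and $G=(1-xD_0)^{-1}$, and define
\be\label{sol}
\ell(g)=\begin{pmatrix}K_0+x\,B_0GC_0&B_0G\\ z\,GC_0&(y+wD_0)\,G\end{pmatrix}.
\ee
On every leg take the intertwiner
\be\label{r}
r(g,g')=\frac1{w'+xy'}\begin{pmatrix}z&yw'-y'w\\ x-x'&z'\end{pmatrix},
\qquad \det r=\frac{w+x'y}{w'+xy'} .
\ee
Let us check the equations, marking by a prime the quantities taken at $g'$. Equation (\ref{oa}) is clear. Comparing the coefficients of $1$ and $D_0$ one finds
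\begin{align*}
1-x'D_0&=r_{21}(y'+w'D_0)+r_{22}(1-xD_0),\\
y+wD_0&=r_{11}(y'+w'D_0)+r_{12}(1-xD_0).
\end{align*}
After multiplication by $GG'$ these identities become
\be
G=r_{21}D'G+r_{22}G',\qquad DG'=r_{11}D'G+r_{12}G'.
\ee
Multiplied by $B_0$ from the left they give (\ref{ob}). Multiplied from the right by $zC_0$ and $z'C_0$ respectively they give (\ref{oc}), because $zr_{22}=z'r_{11}$. Finally let $T=B_0GG'C_0$. Then $K-K'=(x-x')T$, $BC'=z'T$ and $B'C=zT$, so both sides of (\ref{od}) equal
\[
\frac1{w'+xy'}\begin{pmatrix}zK_{ij}&zz'T_{ij}+(yw'-y'w)K'_{ij}\\ (x-x')K_{ij}&z'K_{ij}\end{pmatrix}.
\]

Hence $\Gamma(\ell(g))$ solves the STE, for any number of legs and any number of fermions on the vertical link. At $g=(0,0,1)$ the blocks of (\ref{sol}) are $K_0,B_0,C_0,D_0$, so every Gaussian vertex $\Gamma(a)$ lies in such a family. The intertwiner (\ref{r}) is a free fermionic six-vertex matrix. That such matrices admit several spectral parameters is known from the 2d theory \cite{KBI,BBF}.

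There is also a gauge freedom. Let $\Lambda_I$, $\Lambda_J$ multiply a particle on leg $j$ by $\lambda_j\neq0$ and act as $1$ on the vertical link. Then $\Lambda_I\,\ell\,\Lambda_J^{-1}$ is again a solution, with $r^j={\rm diag}(\lambda_j',\lambda_j)\,r\,{\rm diag}(\lambda_j,\lambda_j')^{-1}$. The factors $\lambda_j$ cancel in the transfer matrix. The trigonometric solution of \cite{AKS} is the special case
\be\label{aks}
K_0=0,\quad D_0=0,\quad B_0^T=C_0=(1,1),\quad g=(\tan u,\tan u,1),\quad \lambda_j=1/\cos u .
\ee

\section{General solution of the STE.}

From now on $L(u)$ is any solution, fermionic or spin, obeying (A) and (B). We put
\be
M(u,v)=L_1(u)L_2(v),\qquad \Omega(u)=\cav L(u)\vac:\ V_J\to V_I ,
\ee
where the expectation value is taken in $W$. The one-particle block of $\Omega(u)$ is $K(u)$.

We say that a matrix element between horizontal states of the two layers has \emph{grade} $k$ if the second layer has $k$ more incoming than outgoing particles. Grades add under multiplication. An element of $M(u,v)$ is, up to a fixed sign, a product of two entries, and its grade is the degree of the right factor. Entries of negative degree annihilate $\vac$. Therefore
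\be\label{tri}
\cav M(u,v)\vac=\Omega_1(u)\Omega_2(v)+\text{terms of positive grade}.
\ee

\paragraph{Step 1. The matrix $K$ determines $\Omega$.}
Take the vacuum expectation value of (\ref{ste}), apply $\partial$ and put $v=u$. By (\ref{reg}) and (\ref{tri}), the terms in which $\partial$ acts on $L$ have no part of negative grade. The only part of $\partial\cR_j$ with negative grade is $\eta_j b_j^+a_j$, of grade $-1$, where $\eta_j=\partial r^j_{21}(u,u)\ne0$. So the grade $-1$ part of the equation is
\be\label{bil}
\Big(\sum_{i\in I}\eta_i\,b_i^+a_i\Big)\Omega_1(u)\Omega_2(u)=\Omega_1(u)\Omega_2(u)\Big(\sum_{j\in J}\eta_j\,b_j^+a_j\Big).
\ee
This is a form of the bilinear identity of soliton theory \cite{JM}. Apply it to a state with one particle, on leg $j$, in the first layer and anything in the second. The result is $\sum_i\eta_iK_{ij}b_i^+\Omega=\eta_j\Omega b_j^+$. On the empty state this gives $\eta_iK_{ij}=\eta_jK_{ij}$, and therefore
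\be\label{Om}
\Omega(u)\,b_j^+=\sum_iK_{ij}(u)\,b_i^+\,\Omega(u).
\ee
Together with $\Omega\vac=\vac$ this fixes $\Omega(u)$ in terms of $K(u)$.

\paragraph{Step 2. The matrix $K$ determines the whole solution.}
For generic $u,v$ all $r^j_{21}$ are nonzero, and each intertwiner has the Bruhat decomposition
\be\label{bru}
\cR_j=\Big(1+\frac{r^j_{11}}{r^j_{21}}\,a_j^+b_j\Big)\,P_j\,\Delta_j\,\Big(1+\frac{r^j_{22}}{r^j_{21}}\,a_j^+b_j\Big),
\qquad \Delta_j=\mu_j^{n_a}\nu_j^{n_b}\kappa_j^{n_an_b}.
\ee
Here $P_j$ permutes the layers, $n_a=a_j^+a_j$, $n_b=b_j^+b_j$, and
\be\label{kap}
\mu_j=r^j_{21},\qquad \nu_j=-\frac{\det r^j}{r^j_{21}},\qquad \kappa_j=\pm\frac{\rho_j}{\det r^j}.
\ee
The upper sign refers to fermions and the lower sign to spins. One verifies (\ref{bru}) directly on the four states. For fermions $\kappa_j\equiv1$ is the free fermion condition $\cR_j=\Gamma(r^j)$. For spins $\kappa_j(u,u)=-1$, so $\kappa_j\equiv1$ is impossible.

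Multiplying over the legs we have $\cR_I=\tilde U_IP\Delta_IU_I$, and likewise for $J$. The operators $U$, $\tilde U$ and their inverses equal $1$ plus terms of positive grade. The STE take the form
\be\label{XY}
P\Delta_I\,X\,\Delta_J^{-1}P=Y,\qquad X=U_IM(u,v)U_J^{-1},\quad Y=\tilde U_I^{-1}M(v,u)\tilde U_J .
\ee
All factors other than $M$ conserve the number of horizontal particles. So we may restrict attention to matrix elements which have a fixed total degree $d$ as operators on $W$.

Call a product of two entries \emph{ordered} if the degree of the left factor is at least that of the right one, that is, if its grade is at most $d/2$. The arguments may be $(u,v)$ or $(v,u)$. An element of $X$ or $Y$ of grade $k$ is a combination of elements of $M$ of grade at most $k$. For $k\le d/2$ it is therefore a combination of ordered products. For $k>d/2$, equation (\ref{XY}) says that an element of $X$ of grade $k$ is a multiple of an element of $Y$ of grade $d-k<d/2$. Thus all elements of $X$, and so all elements of $M(u,v)=U_I^{-1}XU_J$, are combinations of ordered products. The coefficients depend only on the intertwiners.

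Now take a monomial with generic arguments, whose factors have degrees $d_1,\dots,d_q$ from left to right. If $d_l<d_{l+1}$, replace this pair by ordered products. This strictly decreases the integer $\sum_l l\,d_l$, which is bounded below because $|d_l|\le\max(|I|,|J|)$. After finitely many steps we are left with monomials satisfying
\be\label{ord}
d_1\ge d_2\ge\dots\ge d_q .
\ee
The vacuum expectation value of such a monomial vanishes if $d_1>0$ or $d_q<0$. Otherwise all $d_l$ are zero, and it is a product of matrix elements of $\Omega$. By Step 1 and continuity, all numbers $\cav\mathsf m\vac$ are determined by $K(u)$ and the intertwiners.

Let $L$ and $L'$ be irreducible solutions with the same $K(u)$ and the same intertwiners. A combination of vectors $\mathsf m\vac$ vanishes exactly when all covectors $\cav\tilde{\mathsf m}$ annihilate it, and this condition is the same for $L$ and $L'$. So $\mathsf m(L)\vac\mapsto\mathsf m(L')\vac$ is a well defined bijection which carries the entries of $L$ to those of $L'$. We conclude that \emph{an irreducible solution is determined, up to a constant change of basis in $W$, by its intertwiners and its matrix $K(u)$.}

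\paragraph{Step 3. Branching excludes interaction.}
Take the vacuum expectation value of (\ref{XY}) and keep the grade zero part. By (\ref{tri}),
\be\label{diag}
\Delta_I\,\Omega_1(u)\Omega_2(v)=\Omega_1(u)\Omega_2(v)\,\Delta_J .
\ee
Form a graph whose nodes are the legs, by joining $j\in J$ to $i\in I$ whenever $K_{ij}\not\equiv0$. The one-particle elements of (\ref{diag}) give $\mu_i=\mu_j$ and $\nu_i=\nu_j$ along every edge. Hence, identically in $u$ and $v$,
\be\label{same}
r^i_{21}=r^j_{21},\qquad \det r^i=\det r^j\qquad\text{if } K_{ij}\not\equiv0 .
\ee
Next take two edges $j\to i$ and $j'\to i'$, and send one particle along the first edge in layer 1 and one along the second edge in layer 2. The factors $\mu$, $\nu$ and $K_{ij}(u)K_{i'j'}(v)$ cancel from (\ref{diag}), leaving
\be\label{key}
\kappa_i^{\,\delta_{ii'}}=\kappa_j^{\,\delta_{jj'}} .
\ee
If the edges coincide, this says $\kappa_i=\kappa_j$. If they are distinct and share a leg, it says that $\kappa\equiv1$ on that leg. So all legs of a connected component have the same $\kappa$, and \emph{$\kappa\equiv1$ in every component with more than one edge.}

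\paragraph{Step 4. Components with $\kappa\equiv1$.}
Consider such a component, with at least one edge, and let $i,j$ run over its legs only. We are necessarily in the fermionic version. Let $F'\subset W_1$ be the smallest subspace which contains all $C_j(u)$ and is invariant under all $D(u)$. Let $F''\subset F'$ be the largest invariant subspace annihilated by all $B_i(u)$. Equations (\ref{oa})--(\ref{od}) remain true on $F=F'/F''$, and we solve them there.

Put $v=u_0$, and let $K_0,B_0,C_0,D_0$ be the blocks of $\ell(u_0)$. In terms of $r^j=r^j(u,u_0)$ define
\be\label{par}
x=r^j_{21},\qquad w=\det r^j,\qquad y_j=r^j_{12},\qquad \lambda_j=r^j_{22}.
\ee
By (\ref{same}), $x$ and $w$ do not depend on the leg. Also $r^j_{11}\lambda_j=w+xy_j$. Near $u_0$ we have $\lambda_j\neq0$, and $G=(1-xD_0)^{-1}$ exists. The second row of (\ref{ob}) and the first column of (\ref{oc}) give
\be\label{BC}
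B_i(u)=\lambda_iB_{0i}G,\qquad C_j(u)=r^j_{11}\,GC_{0j}.
\ee
The two diagonal elements of (\ref{od}) then read
\be
\lambda_jK_{ij}(u)=\lambda_i\,(K_0+xB_0GC_0)_{ij},\qquad
r^i_{11}K_{ij}(u)=r^j_{11}\,(K_0+xB_0GC_0)_{ij}.
\ee
Along an edge they imply $r^i_{11}\lambda_i=r^j_{11}\lambda_j$, that is, $xy_i=xy_j$. Since $x\not\equiv0$, all $y_j$ are equal to one function $y$.

The second column of (\ref{oc}) now shows that $D(u)-(y+wD_0)G$ annihilates every $C_{0j}$. By (\ref{oa}) this operator commutes with all $D(u')$. So it annihilates all $C_j(u')$, by (\ref{BC}), and then the whole of $F$. Altogether
\be\label{form}
\ell(u)=\Lambda_I(u)\,\ell(g(u))\,\Lambda_J(u)^{-1},\qquad g(u)=(x,y,w),
\ee
with $\ell(g)$ given by (\ref{sol}). The intertwiners of the component are $\Gamma(r^j)$. Hence $\Gamma(\ell(u))$, with the Fock space over $F$ as quantum space, solves the STE on these legs with the given intertwiners.

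\paragraph{Step 5. Assembling the components.}
To each connected component $c$ we attach a solution $L^c$ on its legs. For an isolated leg we take $W^c=\mathbb C$, and $L^c$ forces the leg to be empty. For a component treated in Step 4 we take $\Gamma(\ell(u))$. By Step 3, any other component is a single edge $j\to i$. In that case keep those entries of $L$ in which all remaining legs are empty. They satisfy (\ref{ste}) for the legs $i,j$, since an intertwiner acts as $1$ on a leg which is empty in both layers. We let $L^c$ be the irreducible part of this solution.

The product $\bigotimes_cL^c$ solves the STE with the same intertwiners and the same $K(u)$ as $L$. It is shown in the Appendix to be irreducible. By Step 2 it coincides with the irreducible part of $L$. We have proved the following result.

\medskip\noindent
{\bf Theorem.} {\it Let $L(u)$ be an irreducible solution of the STE obeying (A) and (B). After a constant change of basis, $W=\bigotimes_cW^c$ and $L(u)=\bigotimes_cL^c(u)$, where the factors act on disjoint sets of legs. Each factor is of one of three kinds:
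\begin{enumerate}
\item[(i)] a single leg which is always empty, with $W^c=\mathbb C$;
\item[(ii)] a Lax operator of a 2d model, with one incoming leg $j$ and one outgoing leg $i$, obeying $\cR_iL^c_1(u)L^c_2(v)=L^c_1(v)L^c_2(u)\cR_j$ with $\kappa_i=\kappa_j\not\equiv1$;
\item[(iii)] the free fermionic vertex $\Gamma(\ell(u))$ given by (\ref{form}) and (\ref{sol}), with $\kappa\equiv1$ on all its legs.
\end{enumerate}
In the spin version (iii) does not occur. Conversely, every product of such factors solves the STE.}

\medskip
On the lattice, a link with $\kappa_j\not\equiv1$ can end only in factors of kind (i) or (ii), and the second leg of a factor (ii) again has $\kappa\not\equiv1$. Such links therefore form chains which touch nothing else. The transfer matrix is a tensor product of transfer matrices of 1d chains and of free fermionic networks. In particular, \emph{with XXZ intertwiners away from the free fermion point, and with any regular six-vertex intertwiners in the spin version, the model is a collection of independent 2d models.}

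The setting of \cite{AKS} has $n=2$ and one fermion on the vertical link, hence twenty weights. Suppose that the solution is irreducible and that a particle on some incoming leg can both go straight and turn. By Step 3, $\kappa_1=\kappa_2\equiv1$. The ten free fermion relations between the weights, which are assumed in \cite{AKS}, are then consequences of the STE. Up to gauge $L=\Gamma(a)$, where for $i,j=1,2$
\be
a_{ij}=a^0_{ij}+\frac{x\,a^0_{i3}a^0_{3j}}{1-xa^0_{33}},\quad
a_{i3}=\frac{a^0_{i3}}{1-xa^0_{33}},\quad
a_{3j}=\frac{z\,a^0_{3j}}{1-xa^0_{33}},\quad
a_{33}=\frac{y+wa^0_{33}}{1-xa^0_{33}},
\ee
and $a^0$ is a constant $3\times3$ matrix.

The passage from $W_1$ to $F$ in Step 4 is Kalman's reduction of a linear system. His realization theorem \cite{Kal} states that every rational matrix function of $x$ which is regular at $x=0$ can be written as $K_0+xB_0(1-xD_0)^{-1}C_0$. Fix a curve $g(u)$ with $g(u_0)=(0,0,1)$ and with $\partial x,\partial y\ne0$ at $u_0$, and put the intertwiner (\ref{r}) on every leg. It follows that the irreducible solutions correspond one to one to such rational matrix functions $K(x)$. This is the many-line counterpart of the result of \cite{Zh}.

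The theorem says nothing about weights which violate particle conservation, quantum spaces without a unique vacuum, or intertwiners violating (B). The second family of \cite{AKS}, whose intertwiners have only four nonzero weights, is of the last type. Each of its vertices is Gaussian, however, and so also belongs to a family (\ref{sol}).

\section{Spectrum of the transfer matrices and local Hamiltonians.}

It remains to solve the networks made of vertices (iii). By (\ref{par}) the parameters $g$ are the same throughout a connected network. The intertwiner (\ref{r}) does not contain $K_0,B_0,C_0,D_0$, so these may vary from site to site. In this section the same letters denote their direct sums over the sites, and $\hat S=\Gamma(S)$.

In fermionic coherent states $\Gamma(a)$ has the kernel $e^{\bar\psi a\psi}$. The graded trace (\ref{tau}) is then a Gaussian integral over the horizontal links, equal to
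\be\label{schur}
\tau(g)=\det(1-SK)\ \Gamma\big(D+C(1-SK)^{-1}SB\big),
\ee
with $K,B,C,D$ the blocks of (\ref{sol}). Assume that $1-SK_0$ is invertible, as it is for generic twists, and define
\be\label{h}
Q=(1-SK_0)^{-1}SB_0,\qquad h=D_0+C_0Q .
\ee
The matrix $h$ does not depend on $g$. We have
\[
1-SK=(1-SK_0)(1-xQGC_0),\qquad 1-xGC_0Q=G(1-xh).
\]
It follows that $\det(1-SK)=\det(1-SK_0)\det G\,\det(1-xh)$ and
\[
C(1-SK)^{-1}SB=z\,GC_0Q\,(1-xGC_0Q)^{-1}G=z\,G(h-D_0)(1-xh)^{-1}.
\]
Adding $D=y+zGD_0$ gives $y+zh(1-xh)^{-1}$. Hence
\be\label{spec}
\tau(g)=\gamma(x)\,\det(1-xh)\ \Gamma\Big(\frac{y+wh}{1-xh}\Big),\qquad \gamma(x)=\frac{\det(1-SK_0)}{\det(1-xD_0)} .
\ee
Let $\varepsilon_k$ be the eigenvalues of $h$, counted with multiplicity. The eigenvalues of $\tau$ are labelled by the sets $\sigma$ of occupied modes, and
\begin{align}
\tau_\sigma&=\gamma\prod_{k\in\sigma}(y+w\varepsilon_k)\prod_{k\notin\sigma}(1-x\varepsilon_k),\\
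Z&=\gamma^{N_z}\prod_k\Big[(1-x\varepsilon_k)^{N_z}+(y+w\varepsilon_k)^{N_z}\Big].
\end{align}
For a homogeneous model one replaces $S$ in (\ref{h}) by ${\rm diag}(e^{ip\cdot e_j})$. The data (\ref{aks}) give $h=e^{ip_1}+e^{ip_2}$, in agreement with \cite{AKS}.

Let $f^+,f$ be the fermions of the vertical links. On the curve $g=(\tan u,\tan u,1)$, and for invertible $h$, formula (\ref{spec}) gives the Hamiltonian
\be\label{HXX}
\tau^{-1}\frac{d\tau}{du}\Big|_{u=0}=f^+(h+h^{-1})f+{\rm const}.
\ee
For (\ref{aks}) it is neither local nor Hermitian. Both properties can be obtained on the same cubic lattice, with the same intertwiners, by putting two fermions on the vertical link. Take $K_0=D_0=0$, $B_0=1$, and let $C_0$ be the rotation by an angle $\theta$. Then $h=C_0\,{\rm diag}(e^{ip_1},e^{ip_2})$ is unitary, and (\ref{HXX}) is a Hermitian nearest-neighbor Hamiltonian with the two bands
\be
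E_\pm=2\cos\Big(\frac{p_1+p_2}{2}\pm\omega\Big),\qquad \cos\omega=\cos\theta\,\cos\frac{p_1-p_2}{2}.
\ee

More generally, consider any finite range hopping Hamiltonian with $m$ fermions per site,
\be\label{H}
H=\sum_{s,s'}f_s^+\,t_{ss'}\,f_{s'} .
\ee
The dimension of the lattice is arbitrary, and the $m\times m$ blocks $t_{ss'}$ need not be translation invariant. For each displacement $e\neq0$ occurring in (\ref{H}), introduce $m$ horizontal lines in the direction $e$. At the site $s$ put $K_0=0$ and $D_0=t_{ss}$. On the lines of direction $e$ put $B_0=1$ and $C_0=t_{s,s-e}$. Then $h=D_0+C_0SB_0=t$, and (\ref{spec}) gives
\be
\tau(0,1,w)=\Gamma(1+wt)=1+wH+O(w^2).
\ee
Thus \emph{every finite range hopping Hamiltonian is generated by a local vertex solving the STE}, always with the intertwiner (\ref{r}). The expansion of $\ln\tau(0,1,w)$ yields its local charges $f^+t^kf$. The commutativity of these charges is of course elementary, and commuting transfer matrices for free fermions on general graphs are known from the frustration graph method \cite{Fen,ECF}. What is added here is their derivation from one local intertwining relation.

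\subsection*{Appendix: Irreducibility of the product of the factors $L^c$}

Let $A^c(u)=L^c_{\emptyset\emptyset}(u)$ be the entry with all legs empty. It has degree zero and fixes $\vac$ and $\cav$. We first show that each $L^c$ is irreducible and that $A^c(u)$ is invertible for generic $u$. Here generic means outside a countable union of proper analytic subsets, so generic points are dense. Since the $W_k$ are finite dimensional, a graded subspace which is invariant under an invertible operator of degree zero is also invariant under its inverse. For a factor (i) there is nothing to prove.

A factor (ii) is irreducible by construction. Its only entry of positive degree is the operator $\mathcal C(u)$ which absorbs the incoming particle. By (\ref{ord}) the vectors $\mathcal C(v_1)\cdots\mathcal C(v_k)\vac$ span $W^c_k$. Dropping the index $c$, the elements of (\ref{ste}) with empty outgoing legs include $[A(u),A(v)]=0$ and
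\be\label{AC}
A(u)\,\mathcal C(v)=r^j_{12}\,\mathcal C(v)A(u)+r^j_{22}\,A(v)\,\mathcal C(u).
\ee
Suppose that $\det A(u)\equiv0$ on $W_k$. The commuting operators $A(u)$ can be brought to triangular form simultaneously, and one of their holomorphic eigenvalues must vanish identically. So there is a covector $\xi\ne0$ on $W_k$ with $\xi A(u)=0$ for all $u$. Since $r^j_{12}\not\equiv0$, equation (\ref{AC}) shows that $\xi\,\mathcal C(v)$ is also annihilated by all $A(u)$. After $k$ steps we reach $W_0$, where $A=1$. Hence $\xi\,\mathcal C(v_1)\cdots\mathcal C(v_k)\vac=0$, and $\xi=0$, a contradiction.

For a factor (iii) we have $A(u)=\Gamma(D(u))$. The eigenvalues of $D(u)$ are $(y+w\delta)/(1-x\delta)$, where $\delta$ is an eigenvalue of $D_0$. None vanishes identically: at $u_0$ it equals $\delta$, and for $\delta=0$ it equals $y\not\equiv0$. So $A(u)$ is generically invertible. Since $x(u)$ is not constant, (\ref{BC}) shows that the $C_j(u)$ span the same space as the vectors $D_0^kC_{0j}$. This space is invariant under the $D(u)$, which are polynomials in $D_0$, so it equals $F$. In the same way the common kernel of the $B_i(u)$ is invariant, so it is zero. Up to signs, the entries with one occupied leg are
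\[
\big(f^+C_j(u)\big)A(u),\qquad A(u)\big(B_i(u)f\big).
\]
An invariant subspace is therefore invariant under all creation and annihilation operators. The Fock space is irreducible under these.

Now let $W'\neq0$ be a graded invariant subspace of the product $\bigotimes_cL^c$, and let $A(u)=\bigotimes_cA^c(u)$. For generic $u$ both $A(u)$ and $A(u)^{-1}$ preserve $W'$. Let $\mathcal A^c$ be the algebra of operators which act on the factor $W^c$ alone and preserve $W'$. It contains $A^c(u)^{-1}L^c_{\alpha\beta}(u)$, since this is $A(u)^{-1}$ times an entry of the product. It is stable under conjugation by $A^c(u)^{\pm1}$, since this is the same as conjugation by $A(u)^{\pm1}$.

Consequently a monomial in the entries of $L^c$, with generic arguments, is an element of $\mathcal A^c$ times a product of operators $A^c$, and that product may be placed on either side. Because $L^c$ is irreducible, $\mathcal A^c\vac=W^c$, and the covectors $\cav\mathcal A^c$ span the dual of each $W^c_k$. By the second property, a suitable product of elements of the $\mathcal A^c$ maps a nonzero homogeneous vector of $W'$ to a nonzero multiple of the vacuum. By the first, $W'$ is then the whole space.

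\begin{thebibliography}{99}
\bibitem{Z} A.B.~Zamolodchikov, Sov. Phys. JETP {\bf 52} (1980) 325; Commun. Math. Phys. {\bf 79} (1981) 489.
\bibitem{Bax} R.J.~Baxter, Commun. Math. Phys. {\bf 88} (1983) 185.
\bibitem{BB} V.V.~Bazhanov, R.J.~Baxter, J. Stat. Phys. {\bf 69} (1992) 453.
\bibitem{BStr} V.V.~Bazhanov, Yu.G.~Stroganov, Nucl. Phys. {\bf B230} (1984) 435.
\bibitem{BS} V.V.~Bazhanov, S.M.~Sergeev, J. Phys. {\bf A39} (2006) 3295.
\bibitem{Ser} S.M.~Sergeev, {\it Super-tetrahedra and super-algebras}, arXiv:0805.4653.
\bibitem{Yagi} J.~Yagi, {\it State integral models and the tetrahedron equation}, arXiv:2603.09230.
\bibitem{AKS} J.~Ambjorn, Sh.~Khachatryan, A.~Sedrakyan, {\it Simplified tetrahedron equations: Fermionic realization}, Nucl. Phys. {\bf B734} (2006) 287, cond-mat/0508148.
\bibitem{KFKS} Sh.~Khachatryan, A.~Ferraz, A.~Kl\"umper, A.~Sedrakyan, {\it Integrability of three dimensional models: cubic equations}, arXiv:1502.04055.
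\bibitem{Zh} R.B.~Zhang, {\it Representations of super Yangian}, hep-th/9411243.
\bibitem{AMR} D.~Arnaudon, A.~Molev, E.~Ragoucy, {\it On the $R$-matrix realization of Yangians and their representations}, math/0511481.
\bibitem{Tar} V.O.~Tarasov, Teor. Mat. Fiz. {\bf 61} (1984) 163; {\bf 63} (1985) 175.
\bibitem{KBI} V.E.~Korepin, N.M.~Bogoliubov, A.G.~Izergin, {\it Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press, 1993.
\bibitem{BBF} B.~Brubaker, D.~Bump, S.~Friedberg, {\it Schur polynomials and the Yang-Baxter equation}, arXiv:0912.0911.
\bibitem{JM} M.~Jimbo, T.~Miwa, Publ. RIMS {\bf 19} (1983) 943.
\bibitem{Kal} R.E.~Kalman, J. SIAM Control {\bf 1} (1963) 152.
\bibitem{Fen} P.~Fendley, J. Phys. {\bf A52} (2019) 335002.
\bibitem{ECF} S.J.~Elman, A.~Chapman, S.T.~Flammia, Commun. Math. Phys. {\bf 388} (2021) 969.
\end{thebibliography}

\end{document}
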